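\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\D}{\mathcal D}
\newcommand{\bv}{\mathbf}
\begin{document}

\title{Rings and crescents in the shadow of rotating black holes
on a standard background screen}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine analytically how the bright and dark areas are connected in
the image of a Kerr black hole in front of a distant luminous plane. Let
the view line and the normal to the plane make angles $\theta_o$ and
$\theta_n$ with the spin axis. For every spin $0<a\le M$, the familiar
sequence of nested rings survives if $\theta_o+\theta_n<90^\circ$, and a
positive fraction of it is lost if $\theta_o+\theta_n>90^\circ$. For a
plane parallel to the spin axis we obtain the asymptotic numbers of rings,
of bends in the rings, and of crescents that do not surround the hole.
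These numbers determine the spin and, generically, the inclination. For an
equatorial observer we identify all rings and crescents at all orders, and
prove that the main shadow detaches from the black hole at a sharp
critical tilt of the plane.
\end{abstract}

\noindent\textbf{Key words.} Black hole physics; Gravitational lensing:
strong; Methods: analytical

\section{Introduction}

A black hole is seen only through its effect on the light of other
sources. The dark area that it leaves on the sky, its shadow, has now been
imaged in M87 and Sgr~A$^*$ \cite{EHT}. The shape of this area depends on
the source as well as on the hole.

To isolate the effect of lensing, Repin et al.\ \cite{Repin} took as the
source a distant luminous plane, the standard screen. They traced rays
numerically for several tilts of the screen and described a dark area
containing thin nested rings, one for each number of revolutions. Gralla
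et al.\ \cite{GHW} treated the Schwarzschild hole with a perpendicular
screen analytically, and a curved screen was studied numerically in
\cite{MRL}.

Much is known about Kerr lensing in general. The rays are given by elliptic
integrals \cite{Carter,Bardeen,GL}. Strongly bent rays are governed by the
instability and precession of spherical photon orbits
\cite{Teo,Johnson,GL}. The caustics have been found perturbatively and
numerically, and they drift in azimuth as their order grows
\cite{RB,BDSS,Bozza}. These results tell where a given ray goes and how
many images a point source has. We know of no earlier result on how the
bright and dark areas of the Kerr image of a tilted screen are connected.

In this paper we address that question for every spin, including the
extreme one. We find which orientations of the screen preserve the nested
rings (Theorem~\ref{T1}). In the geometry of \cite{Repin} we find all the
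rings, together with infinitely many crescents (Theorem~\ref{T2}), and show
that the main shadow itself can become a crescent (Theorem~\ref{T3}). We
then count rings and crescents for an inclined observer
(Theorem~\ref{T4}). The emission intensity is considered in Section~6.

\section{Geometry}

We use geometric units with $M=1$, and $0<a\le1$ unless stated otherwise.
The observer is at infinity in the direction
$\bv o=(\sin\theta_o,0,\cos\theta_o)$, with $0<\theta_o\le\pi/2$. Rays are
traced backwards. We count the azimuth against the rotation of the hole, so
that the usual equations of motion apply to them.

The unit vector $\bv n$ points from the hole to the nearest point of the
screen, and $\bv n\cdot\bv o<0$. Its angle with the spin axis is
$\theta_n\in[0,\pi/2]$. The distance to the screen is taken to infinity.

The rays that return to infinity fill the exterior of the \emph{critical
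curve} in the picture plane. If such a ray leaves in the direction $\bv x$,
it meets the screen when
\[
 \mu=\bv n\cdot\bv x>0 .
\]
An \emph{edge} is a connected component of the set $\mu=0$. A \emph{ring}
is an edge that separates the critical curve from infinity. A bright
annulus is thus bounded by two rings.

A screen parallel to the spin axis is specified by its \emph{tilt} $\iota$:
\begin{equation}\label{tilt}
 \bv n=-(\cos\iota,\sin\iota,0),\qquad|\iota|<\pi/2 .
\end{equation}
For $\theta_o=\pi/2$ this is the Kerr geometry of \cite{Repin}. With our
sign, a prograde equatorial ray first misses the screen when its deflection
reaches $\pi/2+\iota$.

\section{Analytical methods}

Let $\xi,\eta$ be the Chandrasekhar constants, $\Delta=r^2-2r+a^2$ and
$z=\cos\theta$. In the Mino time $\tau$ the equations of motion are
\cite{Carter,GL}
\begin{gather*}
 \dot r^2=R=(r^2+a^2-a\xi)^2-\Delta\,[\eta+(\xi-a)^2],\\
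 \dot z^2=(1-z^2)(\eta+a^2z^2)-\xi^2z^2,\\
 \dot\phi=f+\frac{\xi}{1-z^2},\qquad f(r)=\frac{a(2r-a\xi)}{\Delta}.
\end{gather*}
The coordinates $(\alpha,\beta)$ in the picture plane obey
$\xi=-\alpha\sin\theta_o$ and $\eta=\beta^2+(\alpha^2-a^2)\cos^2\theta_o$
\cite{Bardeen}. We replace them by elliptic coordinates,
\[
 \alpha=-\ell\cos\gamma,\qquad
 \beta=\sqrt{\ell^2-a^2\sin^2\theta_o}\,\sin\gamma ,
\]
and put
\[
 c=\sin\theta_o\cos\gamma,\quad s^2=a^2(1-c^2),\quad
 k^2=\ell^2-a^2,\quad p=\ell-ac .
\]
Then $\xi=\ell c$, $\eta=k^2(1-c^2)$, $\eta+(\xi-a)^2=p^2$, and
\begin{equation}\label{pot}
 R=(r^2-k^2)(r^2+s^2)+2p^2r,\qquad
 \dot z^2=(1-c^2-z^2)(k^2+a^2z^2).
\end{equation}
A radial turning point requires $k^2>0$. The vertical axis $c=0$ divides
the picture into a prograde half, $c>0$, and a retrograde half, $c<0$. Its
upper and lower half-axes are $\gamma=\pm\pi/2$.

Let $\bv u_\gamma=(-\cos\theta_o\sin\gamma,\cos\gamma,
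\sin\theta_o\sin\gamma)$. On the great circle
$\bv o\cos\chi+\bv u_\gamma\sin\chi$ we have $(dz/d\chi)^2=1-c^2-z^2$ and
$d\phi/d\chi=c/(1-z^2)$. Put $W=\sqrt{k^2+a^2z^2}$, so that
$\ell^2-W^2=a^2(1-z^2)$. Comparison with (\ref{pot}) shows that the angular
motion is exactly
\begin{equation}\label{map}
 \bv x=\mathsf R_\Omega(\bv o\cos\chi+\bv u_\gamma\sin\chi),\qquad
 \dot\chi=W,\qquad \dot\Omega=f+\frac{a^2c}{\ell+W},
\end{equation}
where $\mathsf R_\Omega$ is the rotation through $\Omega$ about the spin
axis. The ray moves along a great circle whose plane is dragged by the
hole. (An inclination and a polar phase are commonly used in this way for
bound orbits, e.g.\ \cite{DH}.) From now on $\chi$ and $\Omega$ denote the
totals for a complete ray, and $T$ is its total Mino time.

The horizontal part of $\bv x$ is $x_1+ix_2=e^{i\Omega}\zeta$, where
\begin{equation}\label{zeta}
 \zeta=\sin\theta_o\cos\chi-\cos\theta_o\sin\gamma\sin\chi
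 +i\cos\gamma\sin\chi,\qquad|\zeta|^2=1-z^2\ge c^2 .
\end{equation}
For $c\ne0$ write $\zeta=|\zeta|e^{\pm ig}$, with the sign of $c$ and with
$g=0$ at $\chi=0$. Then $g_\chi=|c|/|\zeta|^2$, and $g=\chi$ at the
multiples of $\pi$. Hence $|g-\chi|<\pi$. The azimuth of $\bv x$ is $\Phi$
in the prograde half and $-\Psi$ in the retrograde half, where
\[
 \Phi=g+\Omega,\qquad\Psi=g-\Omega .
\]

\section{Trajectories}

\subsection{The turning point}

Put $d=\sqrt\Delta$ and $e=d+ac$. Outside the horizon $r_+$,
\[
 R=(r^2+s^2-pe)(r^2+s^2-pe+2pd).
\]
The second factor is the larger one. The turning point $r_0$ is therefore
the largest solution of $p=h(r)$, where $h=(r^2+s^2)/e$ and $e>0$. Let
$p_c=\inf h$.

The polynomial $R$ has at most two roots above $r_+$, counted with
multiplicity. Indeed, $R(0)\le0\le R(r_+)$ and the four roots sum to zero.
So a double root above $r_+$ forces $p=p_c$. For $p>p_c$ the root is
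simple, $h'(r_0)>0$, and we may use $r_0$ instead of $p$.

As $p\downarrow p_c$, the turning point tends to a multiple root $r_c$, so
$T\to\infty$. This is clear if $r_c>r_+$. The case $r_c=r_+$ requires
$a=1$, because otherwise $h$ decreases near the left end of its domain. In
that case both factors of $R$ are polynomials vanishing at $r=1$.

At $r=r_0$ we have
\begin{gather}
 d\le r-1,\qquad e^2\le r^2-s^2,\qquad r\le p<\frac{2rd}{r-1},\label{ineq}\\
 2r-a\xi=d(p-d),\qquad\ell=d+\frac{2r}{e},\qquad
 k^2=r^2+\frac{2r(r^2+s^2)}{e^2}.\label{iden}
\end{gather}
The first inequality is $a\le1$. The second follows from
$e\le r-1+\sqrt{1-s^2}$. The bounds on $p$ follow from $e\le r$ and $h'>0$.
The identities restate $r^2+a^2-a\xi=pd$, $\ell=p+ac$ and $R=0$.

In particular $p-d\ge1$, so $(r-1)(2r-a\xi)-\Delta\ge0$ at $r_0$. This
expression has derivative $2r-a\xi>0$ for $r\ge r_0$, and it equals
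$-\Delta^2f'/2a$. Therefore
\begin{equation}\label{fmon}
 f>0,\qquad f'\le0\qquad(r\ge r_0).
\end{equation}

\subsection{Global coordinates}

Bozza \cite{Bozza} used a polar phase as a radial coordinate in the picture
plane in his numerical work. Zhu \cite{Zhu} checked a related monotonicity
numerically for equatorial sources. Along the hyperbolas
$\gamma=\mathrm{const}$ the monotonicity can be proved.

\begin{lemma}\label{L1}
The map $(\chi,\gamma)$ is an analytic diffeomorphism of the exterior of
the critical curve onto $(\pi,\infty)\times S^1$. At infinity $\chi\to\pi$
and $\Omega\to0$, and at the critical curve $\chi\to\infty$. Moreover,
$\Omega_\chi>0$ for $c\ge0$.
\end{lemma}

\begin{proof}
Put $q=r_0^2/k^2<1$ and $E=s^2/r_0^2<1$, and substitute $r=r_0/y$ in
(\ref{pot}). This gives
\begin{gather}
 \int_0^\chi\frac{d\chi'}{\sqrt{1+a^2z^2/k^2}}=kT
 =2\int_0^1\frac{dy}{\sqrt S},\label{T}\\
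 \Omega=\frac2k\int_0^1\frac{f(r_0/y)\,dy}{\sqrt S}
 +a^2c\int_0^\chi\frac{d\chi'}{W(\ell+W)},\label{Om}\\
 S=(1-y)\,[\,q(1+y+y^2)-y^2+Ey^2(q+y)\,].\nonumber
\end{gather}
The square bracket is positive on $[0,1]$, since $r_0$ is the largest root
and is simple. Let $\D=r_0\,\partial/\partial r_0$ at fixed $\gamma$. As
$\D E=-2E$, we shall have $\D S>0$ on $[0,1)$ once we prove
\begin{equation}\label{key}
 (3+E)\,\D q>2E(1+q).
\end{equation}
Write $r=r_0$ and $t=r/e$. By (\ref{iden}), $1/q=1+V$ with
$V=2(1+E)t^2/r$. Since $d'=(r-1)/d\ge1$,
\[
 -\frac{\D V}{V}=\frac{2E}{1+E}+B,\qquad B=2td'-1\ge2t-1 .
\]
Thus (\ref{key}) is equivalent to
\begin{equation}\label{key2}
 (3+E)\Big(\frac{2E}{1+E}+B\Big)>2E\Big(V+3+\frac2V\Big).
\end{equation}
By (\ref{ineq}), $t^2\ge1/(1-E)$ and $(1+E)t=p/r<2$. Hence $t\ge1$ and
$t>(1+E)/[2(1-E)]$, which give
\[
 B\ge1,\qquad B>\frac{2E}{1-E}.
\]

Suppose $V<1$. Since $V\ge2/r$, we have $r>2$. The right side of
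(\ref{key2}) is then less than $2(4+r)/r^2<3$, and the left side is at
least 3.

Suppose $V\ge1$. Positivity of the square bracket at $y=1$ means that
$V<V_m=2(1+E)/(1-E)$. As $V_m\ge2$, the right side of (\ref{key2}) is at
most its value at $V_m$, which is
\[
 (3+E)\Big(\frac{2E}{1+E}+\frac{2E}{1-E}\Big).
\]
This is less than the left side, and (\ref{key}) follows.

So $\D(kT)<0$. In the first integral of (\ref{T}), $z$ depends only on
$\chi'$ and $\gamma$, and the integrand does not decrease with $k$. Hence
$\D\chi<0$. As $r_0\to\infty$ we have $q\to1$ and $E\to0$, so $\chi\to\pi$
and $\Omega\to0$ uniformly. At the other end $T\to\infty$ gives
$\chi\to\infty$.

If $c\ge0$, then $\xi$ does not decrease with $r_0$, so $f(r_0/y)$ does not
increase, by (\ref{fmon}). The first term of (\ref{Om}) therefore has a
negative $\D$-derivative, and the second a non-positive one.
\end{proof}

\subsection{Retrograde rays}

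\begin{lemma}\label{L2}
For $c\le0$ we have $r_0\ge1+\sqrt2$, $k>4.39$ and $f<0.55\,k$. Hence
$\Omega<0.55\,\chi$. For the equatorial rays $c=-1$ we have $\Psi_\chi>0$.
\end{lemma}

\begin{proof}
With $\xi\le0$, (\ref{ineq}) and (\ref{iden}) give
$r^3-3r^2+a^2(r+1)\ge0$ at $r=r_0$. So $(r-1)(r^2-2r-1)\ge0$ and
$r\ge1+\sqrt2$. The same relations give
\[
 f(r_0)=\frac{a(p-d)}{d}\le\frac{r+1}{r-1}\le1+\sqrt2,\qquad
 k^2\ge r^2+\frac{2r^3}{(r-1)^2}>5.8+13.5 .
\]
The stated bounds follow, because $\dot\Omega\le f$ and $\dot\chi\ge k$.

For $c=-1$ we have $E=0$, $g=\chi$ and
\[
 \Psi=2\int_0^1\frac{\ell-f(r_0/y)}{r_0}\,\frac{dy}{\sqrt{S/q}} .
\]
Here $S/q=(1-y)(1+y+y^2-y^2/q)$ increases with $r_0$. It suffices to show
that the positive first factor has a negative $\D$-derivative. With
$r=r_0/y$ we have $\ell-f=[\ell r(r-2)-2ar]/\Delta$, and the condition
becomes
\[
 \ell-\D\ell>\frac{2(r-1)}{r-2}\,f(r).
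\]
The right side decreases with $r$, so we may take $r=r_0$. By (\ref{iden})
and $r(r-2)=e(d+a)$, the difference of the two sides, multiplied by
$(r-2)d$, is
\[
 2(r-1)\Big[\frac{r(d+a-ar)}{e}+ad\Big]-(r-2)(r-a^2).
\]
For $r\ge2$ we have $d\ge r-2+a$, that is, $d+a-ar\ge(1-a)e$. The square
bracket is thus at least $(1-a)r+ad\ge r-2$. The whole expression is at
least $(r-2)^2>0$.
\end{proof}

\subsection{Long trajectories}

On the critical curve, for $c\le0$, the upper bound on $p$ in (\ref{ineq})
is an equality. With $r=r_c$ and $f_c=f(r_c)$ this gives the known
relations for spherical photon orbits \cite{Teo,GL},
\begin{equation}\label{crit}
 f_c=a\,\frac{r+1}{r-1},\qquad \xi+f_c=\frac{r^2(3-r)}{a(r-1)} .
\end{equation}
The mean rate of dragging on such an orbit is
\begin{equation}\label{nu}
 \nu(c)=\frac1\pi\int_0^\pi\Big(f_c+\frac{a^2c}{\ell+W}\Big)\frac{dv}{W},
 \qquad W^2=k^2+s^2\cos^2v .
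\end{equation}

\begin{lemma}\label{L3}
For $c\le0$ and $\chi\to\infty$, the function $\Omega-\nu(c)\chi$ and its
first and second derivatives are uniformly bounded, and
\begin{equation}\label{rate}
 \Omega_\chi=\frac1W\Big(f_c+\frac{a^2c}{\ell+W}\Big)+o(1).
\end{equation}
On the vertical axis $\Omega=f_cT+\mathrm{const}+o(1)$. Furthermore,
$0<\nu<0.55$ and $\nu'>0$ on $[-1,0]$.
\end{lemma}

\begin{proof}
Here $r_c\ge1+\sqrt2>r_+$ is exactly a double root. Near the critical curve
$R=[(r-r_*)^2-\epsilon]\,Q(r)$, where $r_*$ and $Q$ are analytic in
$(\epsilon,c)$, $Q>0$ for $r\ge r_*$, and $\epsilon/(p-p_c)$ is analytic
and positive. For $\varphi=1$ or $f$, expand $\varphi/\sqrt Q$ in powers of
$r-r_*$ near $r_*$ and integrate termwise. The result is
\[
 2\int_{r_0}^\infty\frac{\varphi\,dr}{\sqrt R}
 =-A_\varphi\ln\epsilon+B_\varphi,\qquad
 A_\varphi|_{\epsilon=0}=\frac{\varphi(r_c)}{\sqrt{Q(r_c)}},
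\]
with $A_\varphi,B_\varphi$ analytic in $(\epsilon,c)$. So the first term of
(\ref{Om}) is $(A_f/A_1)T$ plus an analytic function of $(\epsilon,c)$.

The integrals over $\chi'$ in (\ref{T}) and (\ref{Om}) are linear plus
periodic in $\chi$, and analytic in $(\epsilon,\gamma)$. Equation (\ref{T})
and its derivatives therefore show that $\epsilon(\chi,\gamma)$ and its
derivatives are exponentially small in $\chi$. Setting $\epsilon=0$ in the
analytic coefficients gives the asymptotic statements.

The bounds on $\nu$ follow from $f_c>a$ and Lemma~\ref{L2}. Now let a prime
denote $d/dc$ along the critical curve. There $h$ is stationary in $r$ and
$V=V_m$, so (\ref{iden}) gives
\[
 \ell'=-\frac{2ar}{e^2}=-\frac{2a}{1-E},\qquad 2a\le-\ell'<2.42\,a .
\]
Hence $\xi'=\ell+c\ell'>0$. By (\ref{crit}),
$d\xi/dr=-2[(r-1)^3+1-a^2]/[a(r-1)^2]<0$. So $r_c'<0$ and $f_c'>0$.

Next, $WW'=\ell\ell'-a^2c\cos^2v<0$ and
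$|W'|\le\ell|\ell'|/k<1.03|\ell'|$. Thus $|\ell'+W'|<5<\ell+W$, and
$c/(\ell+W)$ increases. Both positive factors in (\ref{nu}) have positive
derivatives.
\end{proof}

The value $\nu_0=\nu(0)$ belongs to the polar photon orbit \cite{Teo}:
\begin{equation}\label{nu0}
 \nu_0=\frac{2a}{\pi}\,\frac{r_p+1}{r_p-1}
 \int_0^{\pi/2}\frac{d\theta}{\sqrt{\ell_p^2-a^2\sin^2\theta}},\qquad
 \ell_p=\frac{r_p^2+a^2}{\sqrt{\Delta(r_p)}},
\end{equation}
where $r_p\in[1+\sqrt2,3)$ solves $r^2(3-r)=a^2(r+1)$. It increases
strictly with $a$. Indeed, $r_p$ decreases, and so does $\ell_p=\min h$,
because $\partial\ln h/\partial(a^2)=-1/(2r\Delta)$ at the minimum. For
small spin $\nu_0\simeq2a/(3\sqrt3)$. For $a=1$ it is the complete elliptic
integral $K(m)/\pi\approx0.5055$, with parameter $m=(3-2\sqrt2)/4$.

\section{Black hole shadows}

The \emph{order} of an edge is the supremum of $\chi/\pi$ on its part with
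$c\le0$. It measures the number of half-turns made by the light. Let
$N_r(X)$ be the number of rings of order at most $X$.

\subsection{Schwarzschild black hole}

For $a=0$ we have $\Omega=0$, and $\chi-\pi$ is the deflection angle. The
function
\[
 \mu=(\bv n\cdot\bv o)\cos\chi+(\bv n\cdot\bv u_\gamma)\sin\chi
\]
has one simple zero in each interval $j\pi<\chi<(j+1)\pi$. So every edge is
a ring, and $N_r(X)=X+O(1)$ for every screen. This is the picture of
\cite{Repin,GHW}.

\subsection{Spinning black hole}

With spin, the number of rings depends on the orientation of the screen.

\begin{theorem}\label{T1}
If $\theta_o+\theta_n<\pi/2$, then $N_r(X)\ge X-O(1)$. If
$\theta_o+\theta_n>\pi/2$, then
\[
 \limsup_{X\to\infty}\frac{N_r(X)}{X}\le1-\nu(-\cos\theta_n)<1 .
\]
\end{theorem}

\begin{proof}
In the first case $\cos\theta_o>0$, so
$z=\sqrt{1-c^2}\cos(\chi-\chi_0(\gamma))$ with $|\chi_0|<\pi/2$. On the
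closed curves $\chi=\chi_0+j\pi$, $j\ge2$, the vector $\bv x$ lies within
the angle $\theta_o$ of the north and south poles alternately. These curves
are therefore alternately bright and dark, and a ring lies between any two
neighbours.

In the second case choose $\gamma_1\in(\pi/2,\pi)$ with
$c_1=c(\gamma_1)<-\cos\theta_n$. Near $\gamma_1$,
\[
 \mu=|\zeta|\sin\theta_n\cos(\Psi+\phi_n)\pm z\cos\theta_n ,
\]
where $\phi_n$ is the azimuth of $\bv n$. By (\ref{zeta}), the amplitude of
the first term exceeds the modulus of the second by a fixed margin. By
Lemma~\ref{L3}, $\Psi_\gamma\ge\mathrm{const}\cdot\chi$ for large $\chi$,
while $\Psi_\chi$ and the derivatives of $|\zeta|$ and $z$ are bounded.

For large integers $l$, let $\chi_l$ be the first value with
$\Psi(\chi_l,\gamma_1)+\phi_n=l\pi$. Then
$\chi_l=l\pi/(1-\nu(c_1))+O(1)$. From $(\chi_l,\gamma_1)$ follow the level
curve of $\Psi$ up to $\chi=\chi_{l+1}$. On it $\mu\ne0$, and $\gamma$
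changes by $O(1/\chi)$. Then return to $\gamma_1$ at fixed $\chi$. On this
segment $\Psi$ grows by $\pi$. The function $\mu$ vanishes on it exactly
once, because the term with $\Psi_\gamma$ fixes the sign of $\mu_\gamma$ at
every zero.

These steps form a path to the critical curve. Join its start to infinity
along $\gamma=\gamma_1$, which adds finitely many zeros. Every ring meets
the path, so $N_r(X)\le(1-\nu(c_1))X+O(1)$. Now let
$c_1\to-\cos\theta_n$.
\end{proof}

\subsection{Screen parallel to the spin axis}\label{par}

From now on the screen is given by (\ref{tilt}), so that
$\mu=-\mathrm{Re}\,(e^{i(\Omega-\iota)}\zeta)$. We describe the edges on
the vertical axis and in each half, and then join the pieces.

\emph{The vertical axis.} For $\gamma=\pm\pi/2$ we have
$\zeta=\sin(\theta_o\mp\chi)$, and $\mu$ has two kinds of zeros. At a
\emph{pole point} the ray leaves along the spin axis. The $n$-th one,
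$n\ge1$, is at $\chi=n\pi+\theta_o$ on the upper half-axis and at
$\chi=(n+1)\pi-\theta_o$ on the lower one. Near it $\zeta$ is a regular
local coordinate. At the $N$-th \emph{drag point},
\begin{equation}\label{drag}
 \Omega=(N-\tfrac12)\pi+\iota,\qquad N=1,2,\dots
\end{equation}
By Lemmas~\ref{L1} and \ref{L3}, each half-axis has exactly one such point
for every $N$.

In the retrograde half the edges are the level sets
\[
 \Psi=L_j=(j+\tfrac12)\pi-\iota,\qquad j\in\mathbb Z .
\]
We call the tilt \emph{regular} if no $L_j$ is a critical value of $\Psi$
and no drag point is a pole point. An analytic function has at most
countably many critical values, so all but countably many tilts are
regular. For a regular tilt the edges are analytic curves that cross the
vertical axis transversally.

\emph{The prograde half.} Here $\Phi_\chi>0$ by Lemma~\ref{L1}, and $\Phi$
runs from $\pi$ to $\infty$. The edges consist of the disjoint arcs
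\[
 P_m:\quad\Phi=(m+\tfrac12)\pi+\iota,\qquad m=1,2,\dots
\]
Each is a graph over $\gamma$ with bounded $\chi$. So $P_m$ joins the
$m$-th zero of $\mu$ on the upper half-axis to the $m$-th zero on the lower
one.

\emph{The retrograde half.} We have $\Psi\to\pi\ne L_j$ at infinity, and
$\Psi>0.45\chi-\pi$ by Lemma~\ref{L2}. So each level set is compact. Its
components are \emph{through arcs} from one half-axis to the other,
\emph{returning arcs} with both ends on the same half-axis, and closed
\emph{ovals}.

Open each pole point into an infinitesimal half-circle, along which $g$
runs from $n\pi$ to $(n+1)\pi$. Then $\Psi$ is continuous up to the
boundary. As we move inwards along a half-axis, it rises by $\pi$ at each
pole point and falls between them. A level $L_j$ is therefore crossed
upwards at pole points and downwards at drag points, alternately. By
(\ref{drag}), if the $n$-th pole point is preceded by $N$ drag points, it
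is an end of $P_m$ and lies on the level $L_j$, where
\begin{equation}\label{level}
 m=n+N,\qquad j=n-N=m-2N .
\end{equation}

\begin{lemma}\label{L4}
For a regular tilt the number of ovals is finite provided that
\begin{equation}\label{cond}
 27\sin^2\theta_o>a^2(4-\sin^2\theta_o)\cos^2\theta_o .
\end{equation}
This holds for every spin if $\theta_o\ge21^\circ$.
\end{lemma}

\begin{proof}
An oval encloses a local extremum of $\Psi$. We show that there is none at
large $\chi$. Every oval then meets a fixed compact set, and only finitely
many can do so.

The orbit $r_c=3$ has $\xi=-2a$ and $\eta=27$, so its value of $c$ obeys
$a^2(4-c^2)(1-c^2)=27c^2$. Since $r_c'<0$, condition (\ref{cond}) says that
$r_c>3$ at $\gamma=\pi$. By (\ref{crit}) and (\ref{rate}), in a fixed
neighbourhood of $\gamma=\pi$,
\[
 \Psi_\chi=\frac1W\Big(\frac{|\xi|}{|\zeta|^2}-f_c\Big)+o(1)>0 .
\]
Outside this neighbourhood $|\Omega_\gamma|\ge\mathrm{const}\cdot\chi$. At
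a critical point $\nabla g=\nabla\Omega$, so such a point lies within
$O(1/\chi)$ of a pole point. Use $\zeta$ as the coordinate there. The
Hessian of $g=-\arg\zeta$ has eigenvalues $\pm|\zeta|^{-2}$, of size at
least $\mathrm{const}\cdot\chi^2$. The Hessian of $\Omega$ is $O(\chi)$. So
the critical point is a saddle.
\end{proof}

A \emph{crescent} is a closed edge made of two arcs $P_m$ and two returning
arcs. It does not surround the critical curve.

\subsection{Equatorial observer}

For $\theta_o=\pi/2$ the pieces can be joined at all orders.

\begin{theorem}\label{T2}
Let $\theta_o=\pi/2$ and let the tilt be regular. Apart from finitely many
ovals, which avoid the equator, every edge is a ring or a crescent.

(a) The rings correspond one to one to the retrograde equatorial rays with
deflection $(j-\frac12)\pi-\iota$, $j=1,2,\dots$

(b) The crescents correspond one to one to the drag points (\ref{drag}) on
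the upper half-axis. In particular, there are infinitely many of them for
every $a>0$.
\end{theorem}

\begin{proof}
The picture is symmetric about the equator. By Lemma~\ref{L2}, the line
$\gamma=\pi$ meets the level $L_j$ exactly once, transversally, if $j\ge1$,
and not at all if $j\le0$. No oval can meet this line, since it would cross
it twice. So each level $j\ge1$ has exactly one through arc, and there are
no others. Its ends are mirror images, hence ends of the same $P_m$, and
the two arcs form a ring. Each returning arc, its mirror image and the two
arcs $P_m$ at its ends form a crescent. This exhausts the edges other than
ovals and proves (a).

The crossings of a level that lie between the ends of one of its returning
arcs are joined among themselves, so their number is even. Thus a returning
arc joins a pole point to a drag point. Likewise, an even number of
crossings precede the end of the through arc. As $\Psi$ starts from
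$\pi<L_j$, this end is a pole point. So every drag point lies on a
returning arc, which proves (b).
\end{proof}

The \emph{main shadow} is the dark area adjacent to the outermost arc
$P_1$. If $P_1$ lies on a ring, this ring bounds the main shadow and
encloses the hole. If $P_1$ lies on a crescent, the main shadow is inside
the crescent and the whole critical curve is outside it. We then call the
shadow \emph{detached}.

\begin{theorem}\label{T3}
Let $\theta_o=\pi/2$. For every $0<a\le1$ there is a critical tilt
$\iota_c\in(-\pi/2,\pi/2)$ such that, for regular tilts, the main shadow is
detached if $\iota<\iota_c$ and is not detached if $\iota>\iota_c$. It
satisfies
\begin{equation}\label{bounds}
 \min_{c\le0}\Omega(2\pi,\gamma)\le\iota_c+\frac\pi2
 \le\max_{c\le0}\Omega(2\pi,\gamma).
\end{equation}
For small spin,
\begin{equation}\label{small}
 \iota_c=-\frac\pi2+\kappa a+O(a^2),\qquad
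 \kappa=\frac2b\int_0^{2\pi}\frac{d\phi}{r(\phi)-2},
\end{equation}
where $r(\phi)$ is the Schwarzschild ray deflected by $180^\circ$ and $b$
is its impact parameter.
\end{theorem}

\begin{proof}
Work in the quadrant $\pi/2\le\gamma\le\pi$. Let $\Omega_1>0$ be the value
of $\Omega$ at the first pole point. Let $A$ be the inner end of its
half-circle, so that $\Psi(A)=2\pi-\Omega_1$. Put
\[
 \Psi_*=\sup_\Gamma\,\min_\Gamma\Psi,\qquad\iota_c=\frac{3\pi}2-\Psi_* ,
\]
where $\Gamma$ runs over the paths from $A$ to the line $\gamma=\pi$. The
condition $\iota>\iota_c$ is the same as $L_1<\Psi_*$.

Suppose $L_1<\Psi_*$. Then $\Psi(A)>L_1$, that is, $\Omega_1<\pi/2+\iota$.
So the first zero on the half-axis is the first pole point. Some path
$\Gamma$ has $\Psi>L_1$ throughout, and it cuts off the through arc of
level $L_1$ from the boundary beyond $A$. This arc must end at the first
pole point, so $P_1$ lies on a ring.

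Conversely, let $P_1$ lie on a ring. Its end is then the first pole point,
and the level is $L_1$ by (\ref{level}). Displace the through arc slightly
to the side where $\Psi>L_1$, and continue it along the half-circle to $A$.
This path shows that $\Psi_*>L_1$.

On the line $\chi=2\pi$ we have $\Psi=2\pi-\Omega$. The path that follows
the axis from $A$ to this line, and then the line itself, gives the upper
bound in (\ref{bounds}). Any path either meets this line, or ends on
$\gamma=\pi$ at $\chi<2\pi$, where $\Psi<\Psi(2\pi,\pi)$. This gives the
lower bound. By (\ref{map}), $\Omega(2\pi,\gamma)=\kappa a+O(a^2)$
uniformly in $\gamma$, which proves (\ref{small}).

Since $\Psi_*\le\Psi(A)$, we have $\iota_c\ge\Omega_1-\pi/2>-\pi/2$.
Finally, for $c\le0$ the function $rf(r)$ decreases for $r\ge r_0$, because
$r^2/\Delta$ and $r/\Delta$ do. Hence $f(r_0/y)<0.55\,ky$. Also
$S\le(2+2E)(1-y)\le2.4(1-y)$. By (\ref{T}) and (\ref{Om}),
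\[
 \Omega(2\pi,\gamma)<0.55\Big(2\pi-2\int_0^1\frac{1-y}{\sqrt S}\,dy\Big)
 <0.55\,(2\pi-0.86)<\pi ,
\]
and so $\iota_c<\pi/2$.
\end{proof}

The angle $\kappa a$ is the azimuthal shift of the first retro-lensing
caustic. For small spin, then, the shadow detaches when this caustic moves
onto the screen. The strong-deflection formula for the shift
\cite[Eq.~13]{Bozza} approximates $\kappa$ by
$4\pi/(3\sqrt3)+2\ln(2\sqrt3-3)\approx0.88$.

\subsection{Inclined observer}

Without the mirror symmetry a ring can fold back on itself. We say that it
has $b$ \emph{bends} if it contains $2b+1$ of the arcs $P_m$. Let $N_c(X)$
be the number of crescents of order at most $X$, and $N_b(X)$ the total
number of bends in the rings of order at most $X$. Put
\[
 \vartheta=\int_0^{\theta_o}\frac{d\theta}{\sqrt{\ell_p^2-a^2\sin^2\theta}}
 \bigg/\int_0^{\pi/2}\frac{d\theta}{\sqrt{\ell_p^2-a^2\sin^2\theta}} .
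\]

\begin{theorem}\label{T4}
Let $0<\theta_o\le\pi/2$ and let the tilt be regular. All but finitely many
edges are rings, crescents or ovals, and
\begin{equation}\label{count}
 N_r(X)=(1-\nu_0)X+O(1),\qquad N_c(X)+N_b(X)=\nu_0X+O(1).
\end{equation}
If $\nu_0$ is irrational, which excludes only countably many spins, then
\begin{equation}\label{count2}
 N_c(X)=\vartheta\,\nu_0X+o(X).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the returning arcs.} Fix a small $\delta>0$. Consider a drag
point at large $\chi=\chi_D$ on the upper half-axis; the lower one is
treated in the same way. Let $L$ be its level and $\chi_P$ the position of
the preceding pole point. On the axis $\Omega_\chi<0.55$ by (\ref{rate}),
so the drag points are more than $1.8\pi$ apart.

Lemma~\ref{L3} gives two facts about the strip $\pi/2\le\gamma\le3\pi/4$
for $|\chi-\chi_D|<2\pi$. First, $\Psi>L$ on the side $\gamma=3\pi/4$,
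since $\nu(c)<\nu_0$ there. Second, $\Psi_\gamma>0$ on any cross-segment
$\chi=\mathrm{const}$ at a distance of at least $\delta$ from the pole
points, since $g_\gamma$ is bounded on it. On the segment
$\chi=\chi_P+\pi+\delta$ we therefore have
\[
 \Psi\ge L+\pi-0.55(\pi+\delta)>L .
\]

If $\chi_D>\chi_P+\delta$, then also $\Psi>L$ on the segment
$\chi=\chi_P+\delta$. The level $L$ meets the boundary of the rectangle
between these segments only at the drag point and at the next pole point.
So these two points are joined.

If $\chi_D\le\chi_P+\delta$, call the drag point \emph{early} and use the
segment $\chi=\chi_P-\delta$ instead. At its end on the axis $\Psi<L$, so
the level crosses it exactly once. The other three boundary crossings are
the drag point and the two neighbouring pole points. Arcs of the level set
do not intersect, so the drag point is joined to one of these neighbours.

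A high level has one more upward than downward crossing on each half-axis.
Exactly one crossing on each half-axis is thus left unpaired, and these two
are the ends of a single through arc.

\emph{Step 2: comparison of the half-axes.} For $c=0$, both $T$ and
$\Omega$ depend only on $\ell$. So the $N$-th drag point has the same
$\ell$ on the two half-axes. Let $n_\pm$ be the numbers of pole points
preceding it. At this $\ell$ put
\[
 \tau_*=\int_0^\pi\frac{d\theta}{W},\qquad
 \omega_N=\frac{T}{\tau_*},\qquad
 \vartheta_N=\frac2{\tau_*}\int_0^{\theta_o}\frac{d\theta}{W}.
\]
The positions of the pole points give
\begin{equation}\label{floor}
 n_+=\lfloor\omega_N-\vartheta_N/2\rfloor,\qquad
 n_-=\lfloor\omega_N+\vartheta_N/2\rfloor-1 .
\end{equation}
Since $\ell\to\ell_p$ exponentially, Lemma~\ref{L3} gives
$\vartheta_N\to\vartheta$ and $\omega_N=N/\nu_0+\mathrm{const}+o(1)$.

By Step 1, the returning arc at this drag point links $P_{m_\pm}$ to
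$P_{m_\pm+1}$. Here $m_\pm=N+n_\pm$, or possibly one less if the point is
early on that half-axis. For $\theta_o=\pi/2$, symmetry gives $m_+=m_-$.
For $\theta_o<\pi/2$, take $\delta$ small compared with $\vartheta$ and
$1-\vartheta$. By (\ref{floor}), $n_+-n_-$ is 0 or 1. It is 1 if the upper
point is early and 0 if the lower point is early. In every case $m_+-m_-$
is 0 or 1.

\emph{Step 3: closing the curves.} If $m_+=m_-$, the two links close a
crescent. Otherwise they form a zigzag, in which $P_m,P_{m+1}$ are linked
below and $P_{m+1},P_{m+2}$ are linked above.

No end belongs to two links. So the high arcs outside the crescents fall
into chains $P_m,\dots,P_{m+2b}$ of $b\ge0$ consecutive zigzags. The
lengths of the chains are bounded, because unpaired ends occur on every
level. A chain has two unpaired ends, the upper end of $P_m$ and the lower
end of $P_{m+2b}$. If $N$ drag points precede the first, then $N+b$ precede
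the second. By (\ref{level}) they lie on the same level,
\[
 j=m-2N=(m+2b)-2(N+b).
\]
The through arc of this level closes the chain into a ring with $b$ bends.

\emph{Step 4: counting.} Each high level gives one ring, and each high $N$
gives one crescent or one bend. We have $\Psi=(1-\nu(c))\chi+O(1)$ and
$\nu(c)\le\nu_0$. So the ring of level $j$ has order $j/(1-\nu_0)+O(1)$,
and the edge through the $N$-th drag point has order $N/\nu_0+O(1)$. This
proves (\ref{count}).

By (\ref{floor}), a drag point that is early on neither half-axis gives a
crescent exactly when $\omega_N$ is within $\vartheta_N/2$ of an integer.
For irrational $\nu_0$ the sequence $\omega_N$ is equidistributed modulo 1,
by Weyl's theorem. This condition then holds for a fraction $\vartheta$ of
all $N$, and the early points form a fraction $O(\delta)$. Letting
$\delta\to0$ proves (\ref{count2}).
\end{proof}

In particular, the bound of Theorem~\ref{T1} is attained for
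$\theta_n=\pi/2$.

\section{Emission intensity}

The screen and the observer are both at rest at infinity, so the specific
intensity is the same at the two ends of a ray. The cosine of the emission
angle is $\mu$. A uniform slab with source function $I_0$ and normal
optical depth $\tau_0$ therefore has the image
\[
 I=I_0\,(1-e^{-\tau_0/\mu})\quad(\mu>0),\qquad I=0\quad\text{elsewhere},
\]
with $\mu$ given by (\ref{map}), (\ref{T}) and (\ref{Om}).

An optically thick screen gives the same brightness in all bright areas, as
noted for the Schwarzschild metric in \cite{GHW}. An optically thin one
gives $I\simeq I_0\tau_0/\mu$ for $\mu\gg\tau_0$. For a regular tilt
$\nabla\mu\ne0$ on the edges, so this brightness grows as the inverse
distance from an edge until it saturates at $I_0$. These profiles differ
from those of \cite{Repin}, where the rays were weighted by their density
on the screen. The edges do not depend on the emission law.

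\section{Discussion}

Rotation changes the connectivity of the image as well as its shape. For a
screen parallel to the spin axis, each half-turn through which the plane of
a polar ray is dragged removes one ring and creates one crescent or bend.
For an extreme black hole seen from the equator, slightly more than half of
the rings are lost, and the crescents eventually outnumber the remaining
rings.

Under the assumptions of Theorem~\ref{T4},
\[
 \frac{N_c+N_b}{N_r+N_c+N_b}\to\nu_0,\qquad
 \frac{N_c}{N_c+N_b}\to\vartheta .
\]
The first limit increases strictly with the spin. At fixed spin the second
increases strictly with $\theta_o$. Neither depends on the mass, the
distance or the tilt. The two parameters usually read from the shape of the
critical curve \cite{HM} are thus also fixed by counting. This is a
statement of principle, since edges of high order are exponentially close
together and cannot be resolved at present. The detachment of
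Theorem~\ref{T3}, in contrast, concerns the outermost dark area.

Some questions remain open. We have not excluded finitely many ovals in the
retrograde half, nor infinitely many when (\ref{cond}) fails. The critical
tilt is given by a minimax formula and the bounds (\ref{bounds}), not in
closed form. For screens not parallel to the spin axis we have only the
bounds of Theorem~\ref{T1}, and the borderline
$\theta_o+\theta_n=\pi/2$ is not treated.

\end{document}
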